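\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\W}{{\mathfrak S}_n}
\newcommand{\ratH}{{\mathbf H}_\kappa}
\newcommand{\daffH}{\widetilde{\mathbf H}_\kappa}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\X}{\F[\underline{x}]}
\newcommand{\XL}{\F[\underline{x}^{\pm1}]}
\newcommand{\UU}{\F[\underline{u}]}
\newcommand{\Ind}{\daffH\otimes_{\ratH}}

\begin{document}
\title[Taylor's formula and Cherednik algebras]
{Taylor's formula and induction from the rational to the
trigonometric Cherednik algebra of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
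Suzuki proved that induction from the rational Cherednik algebra of
type $GL_n$ to the degenerate double affine Hecke algebra is exact and
fully faithful on the category $\cO$. We derive this theorem directly
from the defining relations. Full faithfulness comes from one
telescoping sum, a form of Taylor's formula, which recovers a vector
$v$ from $x_iv$ by an element of the rational algebra. The proof needs
neither the functor of nilpotent vectors nor any structure theory of
the two categories.
\end{abstract}
\maketitle

\begin{center}
{\bf Introduction}
\end{center}

Let $\ratH$ be the rational Cherednik algebra of type $GL_n$, with
$\kappa\neq0$, and let $\daffH$ be the corresponding degenerate double
affine Hecke algebra, also called the trigonometric Cherednik algebra.
Suzuki found that $\daffH$ arises from $\ratH$ by inverting the
coordinates $x_1,\dots,x_n$, and proved that induction is an exact and
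fully faithful functor $\cO(\ratH)\to\cO(\daffH)$
(\cite[Theorem 5.4]{Su}). This result is used, for instance, in
Enomoto's work on Kasatani's conjecture \cite{En}.

The proof in \cite{Su} goes through a functor $\mathfrak N$ in the
opposite direction. The $y$-nilpotent vectors of an object of
$\cO(\daffH)$ are shown to form an $\ratH$-module. That module is shown
to be finitely generated, by means of the theorem of Varagnolo and
Vasserot \cite{VV} that objects of $\cO(\daffH)$ have finite length.
This makes $\mathfrak N$ a right adjoint of induction. Finally, the
unit of the adjunction is induced a second time in order to prove that
its cokernel vanishes. The later accounts \cite{En,Ro} quote the theorem
from \cite{Su}, and we are not aware of another proof.

In this note we replace these steps by one formula. The element
$\partial=\kappa^{-1}(y_1+\dots+y_n)$ satisfies $[\partial,x_i]=1$, and
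for any vector $v$ of a module in $\cO(\ratH)$ we have
$$
v=\sum_{p\geq1}\frac{(-x_i)^{p-1}\partial^p}{p!}\,(x_iv),
$$
with finitely many nonzero terms. Thus multiplication by $x_i$ can be
undone inside $\ratH$ (Lemma~\ref{lem;division}). It follows at once
that a homomorphism between induced modules cannot create denominators,
and this gives Suzuki's theorem for all $\kappa\neq0$
(Theorem~\ref{th;main}). The same formula shows that induction preserves
the lattice of submodules (Proposition~\ref{pr;lattice}).

Several ingredients are due to others. The description of induction as
a localization and the degree argument of Section~3 are Suzuki's.
Sections~1--3 reprove this material, including the verification of
relations that is left to the reader in \cite{Su}. The commutator
$[\partial^p,x_i]=p\partial^{p-1}$ is used in \cite[Lemma 4.3]{Su} to
show that $x_i$ acts injectively, and this is the closest antecedent of
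our argument. The series is classical (Remark~\ref{rem;taylor}). Our
contribution is to use it as a left inverse of $x_i$ that is compatible
with every homomorphism. No result from the theory of Cherednik algebras
is assumed below, and in particular we do not use the
Poincar\'e--Birkhoff--Witt theorem.

\section{Cherednik algebras}

We work over a field $\F$ of characteristic $0$, with $n\geq2$ and
$\kappa\in\F\setminus\{0\}$. The transpositions in the symmetric group
$\W$ are written $s_{ij}$, and $s_i=s_{i,i+1}$. The group $\W$ permutes
the variables of $\X=\F[x_1,\dots,x_n]$ and of
$\XL=\F[x_1^{\pm1},\dots,x_n^{\pm1}]$. Our presentations are those of
\cite{Su}.

{\it The rational Cherednik algebra} $\ratH$ is generated by
$\X\rtimes\W$ and elements $y_1,\dots,y_n$, subject to
\begin{align}
&s_iy_j=y_{s_i(j)}s_i,\tag{R1}\\
&[y_i,x_j]=
\begin{cases}
\kappa+\sum_{k\neq i}s_{ik}&(i=j),\\
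-s_{ij}&(i\neq j),
\end{cases}\tag{R2}\\
&[y_i,y_j]=0.\tag{R3}
\end{align}
{\it The degenerate double affine Hecke algebra} $\daffH$ is generated
by $\XL\rtimes\W$ and elements $u_1,\dots,u_n$, subject to
\begin{align}
&s_iu_j-u_{s_i(j)}s_i=\delta_{j,i+1}-\delta_{j,i},\tag{T1}\\
&[u_i,x_j]=
\begin{cases}
\kappa x_i+\sum_{k<i}x_ks_{ki}+\sum_{k>i}x_is_{ik}&(i=j),\\
-x_js_{ji}&(i>j),\\
-x_is_{ij}&(i<j),
\end{cases}\tag{T2}\\
&[u_i,u_j]=0.\tag{T3}
\end{align}
Let $J_i=\sum_{k<i}s_{ki}$ denote the Jucys--Murphy elements.

\begin{lemma}[cf.\ {\cite[Proposition 3.1]{Su}}]\label{lem;relations}
Let $A$ be an algebra equipped with a homomorphism $\X\rtimes\W\to A$,
and let $y_i,u_i\in A$ be related by $u_i=x_iy_i+J_i$ for
$1\leq i\leq n$. Then {\rm(R1)--(R3)} imply {\rm(T1)--(T3)}. The
converse holds if all $x_i$ are invertible in $A$.
\end{lemma}

\begin{proof}
Conjugation by $s_i$ sends $J_i$ to $J_{i+1}-s_i$, sends $J_{i+1}$ to
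$J_i+s_i$, and fixes the other $J_j$. So the $J_j$ themselves satisfy
(T1), and (T1) for the $u_j$ is equivalent to (R1) multiplied on the
left by $x_{s_i(j)}$.

Next, $[u_i,x_j]=x_i[y_i,x_j]+[J_i,x_j]$, where
$$
[J_i,x_j]=
\begin{cases}
\sum_{k<i}(x_k-x_i)s_{ki}&(i=j),\\
(x_i-x_j)s_{ji}&(i>j),\\
0&(i<j).
\end{cases}
$$
Hence (T2) is equivalent to (R2) multiplied on the left by $x_i$.

In either direction we may now assume (R1), (R2) and (T1). Put
$d_i=x_iy_i$. For $i\neq j$ we have
$$
d_id_j=x_i(x_jy_i-s_{ij})y_j=x_ix_jy_iy_j-d_is_{ij}.
$$
Let $i<j$. Then $J_i$ commutes with $u_j$ by (T1), and
$[d_i,J_j]=[d_i,s_{ij}]=(d_i-d_j)s_{ij}$ by (R1). Therefore
$$
[u_i,u_j]=[d_i,d_j]+(d_i-d_j)s_{ij}=x_ix_j[y_i,y_j],
$$
which proves both assertions.
\end{proof}

By the lemma, the elements $U_i=x_iy_i+J_i$ of $\ratH$ satisfy
(T1)--(T3), and there is an algebra homomorphism $\iota:\ratH\to\daffH$
with
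$$
\iota(w)=w\ \ (w\in\W),\qquad \iota(x_i)=x_i,\qquad
\iota(y_i)=x_i^{-1}(u_i-J_i).
$$
This is the homomorphism of \cite{Su}, and $\iota(U_i)=u_i$. Induction
and restriction will always be taken along $\iota$.

Put $z=x_1x_2\cdots x_n$. This element is central in $\X\rtimes\W$.

\begin{lemma}\label{lem;shift}
In $\ratH$ we have $U_iz=z(U_i+\kappa)$ for all $i$.
\end{lemma}

\begin{proof}
Write $z_k=\prod_{j\neq k}x_j$. By (R2),
$$
[y_1,z]=\kappa z_1+\sum_{k>1}
\bigl(s_{1k}z_1-x_1\cdots x_{k-1}\,s_{1k}\,x_{k+1}\cdots x_n\bigr).
$$
Both terms in the parentheses equal $z_ks_{1k}$, so
$[y_1,z]=\kappa z_1$. Conjugating by $\W$ we get $[y_i,z]=\kappa z_i$,
and hence $[U_i,z]=x_i[y_i,z]=\kappa z$.
\end{proof}

\section{The induction functor}

For an $\ratH$-module $M$, consider the ordinary commutative
localization
$$
\widetilde M=\F[z,z^{-1}]\otimes_{\F[z]}M.
$$
It is a module over $\XL\rtimes\W$, and its elements are the fractions
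$z^{-k}v$ with $k\geq0$ and $v\in M$. The kernel of the canonical map
$\eta:M\to\widetilde M$ consists of the vectors killed by a power
of $z$.

\begin{proposition}\label{pr;localization}
The formula
\begin{equation}\label{eq;action}
u_i(z^{-k}v)=z^{-k}(U_i-k\kappa)v
\end{equation}
makes $\widetilde M$ an $\daffH$-module, naturally isomorphic to
$\Ind M$. In particular, the functor $\Ind(-)$ is exact.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem;shift}, the right side of \eqref{eq;action} is
unchanged when $(k,v)$ is replaced by $(k+1,zv)$, so $u_i$ is well
defined. The relations (T1)--(T3) hold for the $U_i$, and they remain
true when the same scalar $k\kappa$ is subtracted from every $U_i$.
Hence they hold on $\widetilde M$. The map $\eta$ is $\ratH$-linear,
since
$$
\iota(y_i)\eta(v)=x_i^{-1}\eta\bigl((U_i-J_i)v\bigr)=\eta(y_iv).
$$

Let $V$ be an $\daffH$-module and $g:M\to V$ an $\ratH$-homomorphism.
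The only $\XL\rtimes\W$-linear map $\widetilde M\to V$ whose composite
with $\eta$ is $g$ is $z^{-k}v\mapsto z^{-k}g(v)$. It commutes with
$u_i$, because Lemma~\ref{lem;shift} gives
$u_iz^{-k}=z^{-k}(u_i-k\kappa)$ in $\daffH$. Thus $\widetilde M$ has the
universal property of $\Ind M$. The last assertion is the exactness of
localization of $\F[z]$-modules.
\end{proof}

From now on we identify $\Ind M$ with $\widetilde M$. A homomorphism
$g:M\to N$ then induces the map $z^{-k}v\mapsto z^{-k}g(v)$.

\section{The category $\cO$}

The objects of $\cO(\ratH)$ are the finitely generated $\ratH$-modules
on which every $y_i$ acts locally nilpotently. The objects of
$\cO(\daffH)$ are the finitely generated $\daffH$-modules on which
$\UU=\F[u_1,\dots,u_n]$ acts locally finitely. Both are full
subcategories of the respective module categories.

\begin{proposition}[cf.\ {\cite[Proposition 4.2]{Su}}]\label{pr;OtoO}
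If $M$ belongs to $\cO(\ratH)$, then $\widetilde M$ belongs to
$\cO(\daffH)$.
\end{proposition}

\begin{proof}
Induction preserves finite generation. Grade $\ratH$ by $\deg x_i=1$,
$\deg y_i=-1$ and $\deg w=0$. The relations allow us to move the $x_i$
to the left and the $y_i$ to the right in any word. So the degree zero
part ${\mathbf H}^0$ is spanned by the monomials $x^awy^b$ with $w\in\W$
and multi-indices $a,b$ such that $|a|=|b|$. A given $v\in M$ is killed
by $y^b$ once $|b|$ is large, and thus ${\mathbf H}^0v$ is
finite-dimensional. Since $U_i\in{\mathbf H}^0$, formula
\eqref{eq;action} shows that $\UU z^{-k}v$ lies in the
finite-dimensional space $z^{-k}{\mathbf H}^0v$.
\end{proof}

\section{Division by $x_i$}

Put $\partial=\kappa^{-1}(y_1+\dots+y_n)$. It acts locally nilpotently
on each object of $\cO(\ratH)$, as the $y_i$ commute. Summing (R2) over
its first index gives $[\partial,x_i]=1$ for every $i$.

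\begin{lemma}\label{lem;division}
Let $M$ be in $\cO(\ratH)$. For any $v\in M$ and $k\geq0$ there exists
$h\in\ratH$ such that $v=hz^kv$.
\end{lemma}

\begin{proof}
Fix $i$ and put $e_p=(-x_i)^p\partial^p/p!$. From
$\partial^px_i=p\partial^{p-1}+x_i\partial^p$ we obtain
\begin{equation}\label{eq;taylor}
\sum_{p=1}^m\frac{(-x_i)^{p-1}\partial^p}{p!}\,x_i
=\sum_{p=1}^m(e_{p-1}-e_p)=1-e_m.
\end{equation}
For large $m$ we have $e_mv=0$, and so $v\in\ratH x_iv$. As this holds
for every vector of $M$ and every $i$, we may apply it once for each of
the $nk$ factors of $z^k$.
\end{proof}

\begin{theorem}[Suzuki]\label{th;main}
Induction along $\iota$ is an exact and fully faithful functor from
$\cO(\ratH)$ to $\cO(\daffH)$.
\end{theorem}

\begin{proof}
By Propositions~\ref{pr;localization} and~\ref{pr;OtoO}, the functor is
exact and takes values in $\cO(\daffH)$. Let $M$ and $N$ be in
$\cO(\ratH)$. By Lemma~\ref{lem;division}, no nonzero vector of $M$ or
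$N$ is killed by a power of $z$. So $M\subseteq\widetilde M$ and
$N\subseteq\widetilde N$, and the functor is faithful.

Let $\varphi:\widetilde M\to\widetilde N$ be an $\daffH$-homomorphism,
and let $v\in M$. Choose $k$ with $z^k\varphi(v)\in N$, and then
$h\in\ratH$ with $v=hz^kv$. We get
$$
\varphi(v)=\varphi(hz^kv)=h\bigl(z^k\varphi(v)\bigr)\in N.
$$
Thus $\varphi$ restricts to an $\ratH$-homomorphism $M\to N$. This
restriction induces $\varphi$, since $\varphi$ commutes with $z^{-1}$.
Hence the functor is full.
\end{proof}

\begin{remark}\label{rem;taylor}
For a polynomial $f$ in one variable, Taylor's formula gives
$f(0)=\sum_{p\geq0}(-x)^pf^{(p)}(x)/p!$. The series in
\eqref{eq;taylor} is therefore modelled on the operator
$f\mapsto(f-f(0))/x$. The sum $\sum_{p\geq0}e_p$ is familiar as the
Dixmier map in the theory of locally nilpotent derivations (see
\cite[Chapter 1]{Fr}).
\end{remark}

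\begin{remark}
The proof of full faithfulness uses only that $\partial$ is locally
nilpotent. Induction is therefore fully faithful on the category of all
$\ratH$-modules with this property, finitely generated or not. This
statement and its proof remain valid when $\F$ is replaced by a
commutative ${\mathbb Q}$-algebra in which $\kappa$ is invertible.
\end{remark}

\section{Standard and irreducible modules}

We finish by recovering the consequences drawn in \cite[Theorem 6.1 and
Corollary 6.3]{Su}.

\begin{proposition}\label{pr;lattice}
Let $M$ be in $\cO(\ratH)$. Then $N\mapsto\widetilde N$ is an
inclusion-preserving bijection from the $\ratH$-submodules of $M$ to the
$\daffH$-submodules of $\widetilde M$, with inverse $V\mapsto V\cap M$.
\end{proposition}

\begin{proof}
A fraction $z^{-k}v$ lies in $V$ exactly when $v$ does, so $V$ is the
localization of $V\cap M$. If $v\in\widetilde N\cap M$, then $z^kv\in N$
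for some $k$, and Lemma~\ref{lem;division} gives $v\in N$.
\end{proof}

\begin{corollary}\label{cor;multiplicity}
An object $L$ of $\cO(\ratH)$ is irreducible if and only if
$\widetilde L$ is. For such $L$ and any $M$ of finite length in
$\cO(\ratH)$, we have $[M:L]=[\widetilde M:\widetilde L]$.
\end{corollary}

\begin{proof}
The first claim follows from Proposition~\ref{pr;lattice}. By exactness,
a composition series of $M$ then induces one of $\widetilde M$. By full
faithfulness, a factor becomes isomorphic to $\widetilde L$ precisely
when it is isomorphic to $L$.
\end{proof}

For a finite-dimensional $\W$-module $E$, the standard module
$\Delta_\kappa(E)$ is the $\ratH$-module generated by the $\W$-module
$E$ subject to $y_iE=0$ for all $i$. The standard module
$\widetilde\Delta_\kappa(E)$ is the $\daffH$-module generated by $E$
subject to $(u_i-J_i)E=0$ for all $i$. Since
$\iota(y_i)=x_i^{-1}(u_i-J_i)$, these relations are equivalent over
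$\daffH$, and so
$$
\Ind\Delta_\kappa(E)\cong\widetilde\Delta_\kappa(E).
$$

\begin{remark}
Every object of $\cO(\ratH)$ has finite length
(\cite[Corollary 2.16]{GGOR}). With this fact, which was not used above,
Corollary~\ref{cor;multiplicity} shows that $\Delta_\kappa(E)$ and
$\widetilde\Delta_\kappa(E)$ have the same composition multiplicities.
\end{remark}

\end{document}
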